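\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,times}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\n}{\noindent}
\newcommand{\ot}{\otimes}
\newcommand{\od}{\odot}
\newcommand{\ra}{\rightarrow}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\wf}{\widetilde{\mathcal{F}}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\wtv}{\widetilde{v}}
\newcommand{\wtu}{\widetilde{u}}
\newcommand{\wte}{\widetilde{e}}
\newcommand{\wtd}{\widetilde{d}}
\newcommand{\tbox}{\draw (-0.25,1) rectangle (1.25,1.7); \node at (0.5,1.35) {$t$};}
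\newcommand{\frz}[1]{\draw[very thick] (#1-0.18,0)--(#1+0.18,0);}

\begin{document}
\title{Functor exponentiation by releasing strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{18D10, 17B37, 16E20.}

\begin{abstract}
We give a short proof of the result of Khovanov and Tian that the Taylor series of $\exp(-f)$ and $\exp(f)$ lift to non-invertible complexes of categorified divided powers. The lift of $\exp(f)$ is an ordinary bimodule defined by a two-term formula, so that no relations between extension classes have to be computed. The lift of $\exp(-f)$ fails to be invertible because the short strand acts on it by a null-homotopic map.
\end{abstract}

\maketitle

\section{Introduction}

The exponential of a Chevalley generator $f$ of $\mathfrak{sl}_2$ is the sum of its divided powers, and the divided powers are categorified by idempotents in the nilHecke algebras $NH_k$ \cite{La,KL}. To categorify the exponential, one has to join these pieces into a single object.

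Khovanov and Tian \cite{KT} do so by adding a generator, the short strand, to $\bigoplus_n NH_n$. We write $A$ for the resulting algebra, which they denote $\widetilde{NH}$. The element $f$ lifts to an $A$-bimodule $\cf$, and $f^k/k!$ lifts to either of two isomorphic summands $\cf^{(k)}$, $\wf^{(k)}$ of the tensor power $\cf^k$. Their main result can be stated as follows; the precise definitions are recalled below.

\begin{thm}\label{thm main}
(1) Alternating sums of short strands define a complex of $A$-bimodules
$$\exp(-\cf)=\big(A \ra \cf \ra \cf^{(2)} \ra \cf^{(3)} \ra \cdots\big).$$

\n(2) There is a nonzero class $\wtv\in\Ext^1(\cf,A)$ such that the sums $\wtu_k=\sum 1\ot\cdots\ot\wtv\ot\cdots\ot 1$ induce classes $\wtd_k\in\Ext^1(\wf^{(k)},\wf^{(k-1)})$ with $\wtd_k\circ\wtd_{k+1}=0$. They are the connecting classes of an iterated extension $\exp(\cf)$ of the bimodules $\wf^{(k)}$, $k\ge0$.

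\n(3) Neither $\exp(-\cf)$ nor $\exp(\cf)$ induces an autoequivalence of the derived category $\D(A)$ of left modules. In particular, neither is invertible in the derived category $\D(A^e)$ of bimodules.
\end{thm}

As in \cite{KT}, the two objects lift $\exp(-f)$ and $\exp(f)$ term by term: the $k$-th piece lies in cohomological degree $k$ in the first, and in degree zero in the second.

The longest part of the original proof, which is the only one we know, concerns (2). It constructs an extension $\cg$ representing $\wtv$, compares $\cg\ot\cf$ with $\cf\ot\cg$, deduces slide and exchange relations in $\Ext^1$, and combines them with a super isotopy relation and an identity for idempotents \cite[Section 3.3]{KT}.

We write down $\exp(\cf)$ directly instead. A diagram in $\cf^k$ has $k$ frozen strands. Let the short strand act on $\bigoplus_k\cf^k$ as usual, {\em plus the sum of all ways to release one frozen strand}. This is an action because releasing two strands is symmetric in the two. Killing the crossings of frozen strands gives a filtered bimodule $\exp(\cf)$, and $\wtd_k\circ\wtd_{k+1}=0$ holds as it does for any filtration. The construction also supplies the iterated extension itself, whose existence is not a formal consequence of $\wtd_k\circ\wtd_{k+1}=0$.

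Releasing a strand has a second use: it is a null-homotopy for the action of the short strand on $\exp(-\cf)$. This proves non-invertibility over $A$, as well as over the cyclotomic quotient for which it is checked in \cite{KT}.

We keep three short arguments from \cite{KT}: the cancellation behind (1), the proof that $\wtv\ne0$, and the proof that $\exp(\cf)$ is not invertible. Our main tool, Lemma \ref{lem module}, is a form of their second presentation of $A$, and we prove it in full. Its symmetric group version is the usual criterion for being an FI-module \cite[Section 3.3]{CEF}; see also \cite[Section 2]{T}. The null-homotopy is modelled on the standard one for Koszul complexes; for FI-modules compare \cite[Section 2.4]{CEFN} and \cite[Lemma 3]{G}. The only results used without proof are standard facts on $NH_n$, listed in Section \ref{Sec def}, and elementary homological algebra.

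\section{The algebra}

\subsection{The definition of $A$}\label{Sec def}
We work over $\Z$; the proofs are the same over a field. The nilHecke algebra $NH_n$ is the ring of operators on $\Pol_n=\Z[x_1,\dots,x_n]$ generated by the $x_i$ and by $\pa_i=(x_i-x_{i+1})^{-1}(1-s_i)$, where $s_i$ transposes $x_i$ and $x_{i+1}$. We use the following facts, see \cite[Section 3]{La} and \cite[Section 2.2]{KL}.

The products $\pa_w$ along reduced words for $w\in S_n$ form a basis of $NH_n$ as a left $\Pol_n$-module. The product $\pa_w\pa_{w'}$ is $\pa_{ww'}$ if the lengths add, and zero otherwise. There is an anti-involution fixing all $x_i$ and $\pa_i$. It interchanges the equivalent idempotents
$$e_n=x_1^{n-1}\cdots x_{n-1}\,\pa_{w_0},\qquad \wte_n=\pa_{w_0}\,x_1^{n-1}\cdots x_{n-1},$$
where $w_0$ is the longest permutation, and $\wte_n$ fixes $1\in\Pol_n$. Finally, $NH_n$ is a matrix algebra of size $n!$ in which $e_n$ is a diagonal matrix unit.

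Since $s_i=\pa_ix_i-x_i\pa_i$, the group $S_n$ lies in $NH_n$. The formula for $\pa_i$ gives
\begin{gather}
wx_j=x_{w(j)}w,\qquad w\pa_j=\pa_{w(j)}w\quad\mbox{if } w(j+1)=w(j)+1, \label{eq perm}\\
(1-s_i)\pa_i=0,\qquad \pa_i(1+s_i)=0. \label{eq sign}
\end{gather}
For $a\le b$ let $c_{a,b}=s_{b-1}\cdots s_{a+1}s_a$. This is the permutation which takes $a$ to $b$ and is increasing on the other indices.

The two idempotents cut out a kernel and a cokernel.

\begin{lemma}\label{lem ker}
For any right $NH_k$-module $M$,
$$Me_k=\{t\in M~|~t\pa_j=0 \mbox{ for all } j\},\qquad M(1-\wte_k)=\sum_j M\pa_j.$$
\end{lemma}
\begin{proof}
We have $\pa_j\wte_k=0$. Since $1-\wte_k$ kills $1\in\Pol_k$, its expansion in the basis $\pa_w$ involves only $w\neq1$, so $1-\wte_k\in\sum_j NH_k\,\pa_j$. This gives the second equality. The anti-involution yields $e_k\pa_j=0$ and $1-e_k\in\sum_j\pa_j\,NH_k$, which give the first.
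\end{proof}

\begin{defn}[\cite{KT}]
The algebra $A$ is generated by $\bigoplus_{n\ge0}NH_n$ and by elements $v_{i,n}=1_{n-1}v_{i,n}1_n$ for $1\le i\le n$, where $1_n$ is the unit of $NH_n$. We abbreviate $v_{i,n}$ to $v_i$ when $n$ is determined by the context. The relations are
\begin{align}
v_ix_j&=x_{j'}v_i\quad (i\ne j), \qquad v_i\pa_j=\pa_{j'}v_i\quad(i\ne j,j+1), \label{eq iso}\\
v_iv_j&=v_jv_{i+1}\quad (i\ge j), \label{eq vv}\\
v_i\pa_i&=v_{i+1}\pa_i, \label{eq exch}
\end{align}
where $j'=j$ if $j<i$, and $j'=j-1$ if $j>i$.
\end{defn}

Elements of $1_mA1_n$ are drawn with $m$ top and $n$ bottom endpoints: $x_i$ is a dot, $\pa_i$ is a crossing, and $v_i$ is a short strand which starts at the $i$-th bottom endpoint and stops halfway up. Thus $1_mA1_n=0$ for $m>n$. We write $a\od b$ for $a$ placed to the left of $b$. By (\ref{eq iso}) and (\ref{eq vv}), their relative height is immaterial.

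Setting all $v_i$ to zero shows that $1_nA1_n=NH_n$. The element $v=v_{1,1}$ is nonzero, even modulo the ideal generated by the dots. Indeed, (\ref{eq iso})--(\ref{eq exch}) involve at least two bottom endpoints, so we may send $1_0,1_1,v$ to the matrix units $E_{00},E_{11},E_{01}$ and all other generators to zero.

Relations (\ref{eq iso}) and (\ref{eq exch}) give $v_{i+1}x_i\pa_i=x_iv_{i+1}\pa_i=x_iv_i\pa_i=v_ix_{i+1}\pa_i$. Hence $v_{i+1}s_i=v_i(\pa_ix_i-x_{i+1}\pa_i)=v_i$. Together with (\ref{eq vv}), this proves the two relations
\begin{gather}\label{eq slide}
v_{i+1}s_i=v_i,\qquad v_iv_{i+1}s_i=v_iv_{i+1}
\end{gather}
of \cite[Section 2.1]{KT}. In particular, $v_{i,n}=v_{n,n}c_{i,n}$.

\begin{lemma}\label{lem module}
Let $M_n$ be right $NH_n$-modules for $n\ge0$, and let $\phi:M_n\ra M_{n+1}$ be $NH_n$-linear maps such that
$$\phi^2(t)\,s_{n+1}=\phi^2(t)\qquad\mbox{for } t\in M_n.$$
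Then $t\cdot v_{i,n+1}=\phi(t)\,c_{i,n+1}$ makes $\bigoplus_n M_n$ a right $A$-module.
\end{lemma}
\begin{proof}
The permutation $c_{i,n+1}$ takes each $j\ne i$ to $j'$, so (\ref{eq iso}) follows from (\ref{eq perm}) and the linearity of $\phi$. Relation (\ref{eq exch}) follows from $c_{i,n+1}=c_{i+1,n+1}s_i$ and (\ref{eq sign}). The two sides of (\ref{eq vv}) send $t\in M_n$ to
$$\phi^2(t)\,c_{i,n+1}c_{j,n+2}\qquad\mbox{and}\qquad\phi^2(t)\,c_{j,n+1}c_{i+1,n+2}.$$
The first permutation takes $(j,i+1)$ to $(n+2,n+1)$, the second takes it to $(n+1,n+2)$, and both are increasing elsewhere. So they differ by a left factor $s_{n+1}$, which fixes $\phi^2(t)$.
\end{proof}

\subsection{The basis}
Lemma \ref{lem module} also gives a quick proof of the basis theorem \cite[Propositions 2.6, 2.7]{KT}. It shows that $A$ is free over $\Z$, so that the derived tensor product of bimodules has its usual properties. It plays no other role below.

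Fix $m$. For $n\ge m$, let $S'_n\subset S_n$ be the group of permutations of $\{m+1,\dots,n\}$, and let $v^m_n=v_{m+1}\cdots v_n\in 1_mA1_n$.

\begin{prop}
The map $t\mapsto v^m_nt$ induces an isomorphism from $V_n=\Z\ot_{\Z[S'_n]}NH_n$ to $1_mA1_n$. A basis of $1_mA1_n$ is given by the elements $v^m_n\,x_1^{a_1}\cdots x_n^{a_n}\,\pa_w$ with $w\in S_n$ and $a_{m+1}\ge\dots\ge a_n$.
\end{prop}
\begin{proof}
The map is well-defined by (\ref{eq iso}) and (\ref{eq slide}). It is onto because $tv_{i,n+1}=v_{n+1,n+1}\,t\,c_{i,n+1}$ for $t\in NH_n$. Put $V_n=0$ for $n<m$. The obvious maps $V_n\ra V_{n+1}$ satisfy Lemma \ref{lem module}, since for $n\ge m$ the element $s_{n+1}$ lies in $S'_{n+2}$ and commutes with $NH_n$. So $A$ acts on $\bigoplus_n V_n$, and acting on $1\in V_m$ gives the inverse map.

Filter $NH_n$ by the left ideals $\bigoplus_{l(w)\ge l}\Pol_n\pa_w$. Since $\pa_ig=\pa_i(g)+s_i(g)\pa_i$ for $g\in\Pol_n$, the subquotients are sums of copies of the module $\Pol_n$, one for each $w$. This module is $NH_n/\sum_jNH_n\pa_j$, which is projective by Lemma \ref{lem ker}. So the filtration splits, and induces a filtration of $V_n$ with one copy of $\Z\ot_{\Z[S_n']}\Pol_n$ for each $w$. The latter group is free on the $S'_n$-orbits of monomials.
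\end{proof}

\section{The complexes lifting exponentials}

\subsection{The bimodule $\cf$ and its divided powers}
From now on $\ot$ means $\ot_A$, and every module is the direct sum of its components for the idempotents $1_n$. Let $P_n=A1_n$. The bimodule $\cf$ is defined by $\cf1_n=P_{n+1}$, with $b\in A$ acting on the right as $b\od1_1$. It is projective as a left module. For a right module $M$ we have
\begin{gather}\label{eq shift}
(M\ot\cf^k)1_n=M1_{n+k},\qquad\mbox{with $b\in A$ acting as } b\od 1_k.
\end{gather}
In particular $\cf^k1_n=P_{n+k}$. We write $[t]_k$ for $t\in P_{n+k}$ regarded as an element of $\cf^k$, and call its last $k$ bottom strands {\em frozen}. Attaching $c\in1_kA1_l$ to the frozen strands is a bimodule map
$$r(c):\cf^k\ra\cf^l,\qquad [t]_k\mapsto[t\,(1_n\od c)]_l.$$

The divided powers $\cf^{(k)}$ and $\wf^{(k)}$ are the images of $r(e_k)$ and $r(\wte_k)$, and $\cf^k$ is a direct sum of $k!$ copies of either. Let $\pi_k:\cf^k\ra\wf^{(k)}$ be the projection, and $\iota_k$ the inclusion. By Lemma \ref{lem ker},
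\begin{gather}\label{eq div}
\cf^{(k)}=\bigcap_{j=1}^{k-1}\ker r(\pa_j),\qquad \cn_k:=\ker\pi_k=\sum_{j=1}^{k-1}\operatorname{im} r(\pa_j).
\end{gather}

\subsection{The complex lifting $\exp(-f)$}
Let $u_k=\sum_{i=1}^k(-1)^{i-1}v_{i,k}$. By (\ref{eq vv}), the terms of $u_ku_{k+1}$ cancel in pairs, so the maps $r(u_k):\cf^{k-1}\ra\cf^k$ form a complex.

\begin{proof}[Proof of Theorem \ref{thm main} (1)]
In $u_k\pa_j$ the terms with $i=j,j+1$ cancel by (\ref{eq exch}), and every other term is $\pm\pa_{j'}v_i$ by (\ref{eq iso}). Hence, by (\ref{eq div}), the bimodules $\cf^{(k)}$ form a subcomplex. Its differential coincides with $r(e_{k-1}u_ke_k)$, so it is the complex $\exp(-\cf)$ of \cite{KT}.
\end{proof}

\subsection{The bimodule lifting $\exp(f)$}
Let $\sigma_k=\sum_{j=1}^kc_{1,j}\in NH_k$, with $\sigma_0=0$. On $\ct=\bigoplus_{k\ge0}\cf^k$ we keep the left action of $A$ and the right actions of the $NH_n$, and let $v_{n+1,n+1}$ act on the right by the map $\phi:\ct1_n\ra\ct1_{n+1}$,
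\begin{gather}\label{eq main}
\phi[t]_k=[t\,v_{n+1}]_k+[t\,(1_n\od\sigma_k)]_{k-1},\qquad t\in P_{n+k}.
\end{gather}
Terms with a negative subscript are zero. The first term is the usual action. The second moves each frozen strand in turn to position $n+1$ and releases it, see figure \ref{fig release}.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.75]
\begin{scope}
\tbox \draw (0,0)--(0,1); \draw (1,0)--(1,1); \frz{0} \frz{1}
\end{scope}
\node at (2.3,0.8) {$\longmapsto$};
\begin{scope}[xshift=4.2cm]
\tbox \draw (-0.8,0)--(-0.8,0.55); \draw (0,0)--(0,1); \draw (1,0)--(1,1); \frz{0} \frz{1}
\end{scope}
\node at (6.3,0.8) {$+$};
\begin{scope}[xshift=7.4cm]
\tbox \draw (0,0)--(0,1); \draw (1,0)--(1,1); \frz{1}
\end{scope}
\node at (9.5,0.8) {$+$};
\begin{scope}[xshift=10.6cm]
\tbox \draw (0,0)--(1,1); \draw (1,0)--(0,1); \draw (0.5,0.5) circle (0.16); \frz{1}
\end{scope}
\end{tikzpicture}
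\caption{The map $\phi$ for $n=0$, $k=2$. Bars mark frozen strands, and the circled crossing is $s_1$.}
\label{fig release}
\end{figure}

\begin{prop}\label{prop T}
Formula (\ref{eq main}) makes $\ct$ an $A$-bimodule, and $\cn=\bigoplus_k\cn_k$ is a subbimodule.
\end{prop}
\begin{proof}
The map $\phi$ is left $A$-linear. It does not touch the first $n$ strands, so it is right $NH_n$-linear, and we omit these strands from the notation. Since $v_1(1_1\od\sigma_k)=\sigma_kv_1$,
$$\phi^2[t]_k=[t\,v_1v_2]_k+[t\,\sigma_k(v_1+v_2)]_{k-1}+[t\,\sigma_k(1_1\od\sigma_{k-1})]_{k-2}.$$
Right multiplication by $s_1$ fixes the first two terms by (\ref{eq slide}). It fixes the third because $\sigma_k(1_1\od\sigma_{k-1})$ is the sum of all permutations in $S_k$ which are increasing on $\{3,\dots,k\}$. So Lemma \ref{lem module} applies.

The first term of (\ref{eq main}) preserves $\cn$, because $\cn_k$ is a subbimodule of $\cf^k$. For the second, consider $\pa_i\sigma_k=\sum_j\pa_ic_{1,j}$. The terms with $j=i,i+1$ add up to $\pa_i(1+s_i)c_{1,i}=0$. By (\ref{eq perm}), every other term equals $c_{1,j}\pa_l$ for some $l\ge2$, and so ends with a crossing of two strands which remain frozen. Thus $\phi(\cn)\subset\cn$ by (\ref{eq div}).
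\end{proof}

\begin{defn}
Let $\exp(\cf)=\ct/\cn$.
\end{defn}

The subbimodules $\ct_k=\bigoplus_{j\le k}\cf^j$ filter $\ct$, and $\ct_k/\ct_{k-1}$ is $\cf^k$ with its usual action. Their images $\ce_k$ filter $\exp(\cf)$, and $\ce_k/\ce_{k-1}=\wf^{(k)}$. The first step $\cg=\ct_1$ is the extension
$$0\ra A\ra\cg\ra\cf\ra0,\qquad [t]_1\cdot v_{n+1,n+1}=[tv_{n+1}]_1+[t]_0,$$
of \cite{KT}. Let $\wtv$ be its class. As in that paper, put
$$\wtu_k=\sum_{j=1}^k1_{\cf^{k-j}}\ot\wtv\ot1_{\cf^{j-1}}\in\Ext^1(\cf^k,\cf^{k-1}),\qquad \wtd_k=\pi_{k-1}\circ\wtu_k\circ\iota_k.$$
It remains to recognize these classes in our filtration.

\begin{proof}[Proof of Theorem \ref{thm main} (2)]
The $j$-th summand of $\wtu_k$ is the class of $\cf^{k-j}\ot\cg\ot\cf^{j-1}$. This is $\cf^{k-1}\oplus\cf^k$ with an extra term in the right action of the short strands. By (\ref{eq shift}), $v_{n+1,n+1}$ acts on the factor $\cg$ as $v_{n+1,n+j}=v_{n+j,n+j}\,c_{n+1,n+j}$, so its extra term is
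$$[t]_k\mapsto[t\,(1_n\od c_{1,j})]_{k-1}.$$
The Baer sum adds the extra terms, and their sum is the second term of (\ref{eq main}). Hence $\wtu_k$ is the class of $\ct_k/\ct_{k-2}$.

Let $\delta_k$ be the class of $\ce_k/\ce_{k-2}$. The quotient map $\ct\ra\exp(\cf)$ gives $\delta_k\circ\pi_k=\pi_{k-1}\circ\wtu_k$, and composing with $\iota_k$ gives $\delta_k=\wtd_k$. Consecutive connecting classes of a filtration compose to zero, so $\wtd_k\circ\wtd_{k+1}=0$.

Finally, a splitting $\cf\ra\cg$ would send $[1_1]_1$ to $[1_1]_1$, since $1_1A1_0=0$. In $\cf$ we have $[1_1]_1\cdot v=v_{1,2}\cdot[1_2]_1$, and the splitting would likewise fix $[1_2]_1$, since $1_2A1_1=0$. But in $\cg$ the two sides differ by $[1_1]_0\ne0$. So $\wtv\ne0$.
\end{proof}

\section{Discussions}

\n{\bf Non-invertibility.}

For a complex $X$ of bimodules, the derived tensor product of $X$ with the projective module $P_n$ is $X1_n$. It is enough to look at $P_0$ and $P_1$.

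\begin{proof}[Proof of Theorem \ref{thm main} (3)]
The left module $\exp(\cf)1_0=\bigoplus_kA\wte_k=P_0\oplus P_1\oplus\cdots$ is decomposable, whereas $\End(P_0)=\Z$. So the functor induced by $\exp(\cf)$ is not full.

Let $X=\exp(-\cf)$. Right multiplication by $v$ is a nonzero morphism $P_0\ra P_1$. The functor induced by $X$ sends it to the chain map $X1_0\ra X1_1$ given in degree $k$ by $t\mapsto t\,v_{1,k+1}$. By (\ref{eq div}), for $k\geq 1$ we have $\cf^{(k)}1_0\subset\cf^{(k-1)}1_1$ as submodules of $P_k$. Let $h$ be this inclusion, which releases the first frozen strand, and let $h=0$ in degree zero. With $u_0=0$, we get
$$(hd+dh)(t)=t\,(u_{k+1}+1_1\od u_k)=t\,v_{1,k+1}.$$
So the chain map is null-homotopic, and the functor is not faithful.
\end{proof}

The version of $\exp(-\cf)$ over the cyclotomic quotient $A(1)=A/(x_11_n,\ n\ge1)$, considered in \cite[Section 4]{KT}, is $A(1)\ot X$. The homotopy $h$ is left $A$-linear, so it descends to this complex. We saw in Section \ref{Sec def} that $v$ is nonzero in $A(1)$. Hence this version is not invertible either.

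\vspace{.2cm}
\n{\bf The signs.}

The two constructions use the two halves of (\ref{eq sign}). The identity $(1-s_i)\pa_i=0$ makes the alternating sum $u_k=v_{k,k}\sum_i(-1)^{i-1}c_{i,k}$ preserve the common kernel of the crossings. The identity $\pa_i(1+s_i)=0$ makes the plain sum $\sigma_k$ descend to their common cokernel. Since we obtain the same lifts as Khovanov and Tian, their problem of finding invertible ones \cite[Problem 1.1]{KT} is not addressed here.

\begin{thebibliography}{CEFN}

\bibitem[CEF]{CEF} T.~Church, J.~S.~Ellenberg and B.~Farb, {\em FI-modules and stability for representations of symmetric groups}, Duke Math. J. {\bf 164} (2015), 1833--1910.

\bibitem[CEFN]{CEFN} T.~Church, J.~S.~Ellenberg, B.~Farb and R.~Nagpal, {\em FI-modules over Noetherian rings}, Geom. Topol. {\bf 18} (2014), 2951--2984.

\bibitem[G]{G} W.~L.~Gan, {\em A long exact sequence for homology of FI-modules}, arXiv:1602.08873.

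\bibitem[KL]{KL} M.~Khovanov and A.~D.~Lauda, {\em A diagrammatic approach to categorification of quantum groups I}, Represent. Theory {\bf 13} (2009), 309--347.

\bibitem[KT]{KT} M.~Khovanov and Y.~Tian, {\em Towards functor exponentiation}, arXiv:1712.02208.

\bibitem[La]{La} A.~D.~Lauda, {\em A categorification of quantum $\mathfrak{sl}(2)$}, Adv. Math. {\bf 225} (2010), 3327--3424.

\bibitem[T]{T} Y.~Tian, {\em Towards a categorical boson-fermion correspondence}, arXiv:1710.11579.

\end{thebibliography}

\end{document}
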